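\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\rd}[1]{\lfloor #1\rfloor}
\newcommand{\rat}{\dashrightarrow}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title[Boundedness of CY log canonical centers]{On birational boundedness of \\ Calabi--Yau log canonical centers}
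\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that minimal lc centers of rationally connected dlt Calabi--Yau pairs of fixed dimension with DCC coefficients are birationally bounded. For surfaces, strict Calabi--Yau manifolds and irreducible symplectic manifolds, the bound depends only on the dimension of the center. We also determine the genera of the K3 surfaces of Picard number one which occur.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many Calabi--Yau (CY) varieties are obtained by adjunction from a rationally connected variety, and one would like to know how many arise in this way. Sano \cite[Theorem 1.1]{San} proved the birational boundedness of the prime divisors $D$ in $3$-fold plt pairs $(X,D)$ with $K_X+D\sim 0$. He asked for the same statement in each dimension when $X$ is rationally connected \cite[Problem 4.1]{San}.

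We consider arbitrary \emph{CY pairs}, that is, projective lc pairs $(X,B)$ with $K_X+B\sim_{\bQ}0$. The role of $D$ is played by the \emph{source}, a minimal lc center of a dlt model. It can have any codimension, and it is $D$ in Sano's setting. Our main result is a bound which depends neither on $\dim X$ nor on the coefficients of $B$. The \emph{MRC base} of a variety is the base of its maximal rationally connected fibration.

\begin{thm}\label{thm:main}
Fix $c\ge1$. Let $(X,B)$ be a CY pair of any dimension whose source $S$ has dimension $c$ and satisfies
\begin{itemize}
\item[(P)] $S$ is not uniruled, and it has no dominant rational map to a non-uniruled variety $R$ with $2\le \dim R<c$.
\end{itemize}
Assume that $X$ is rationally connected or, more generally, that its MRC base has dimension less than $c$. Then $S$ belongs to a birationally bounded family which depends only on $c$.
\end{thm}

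Condition (P) holds for all non-uniruled surfaces, strict CY manifolds and irreducible symplectic manifolds (Remark \ref{rem:P}). The assumption on $X$ cannot be dropped, as the pairs $S\times(\bP^1,0+\infty)$ with $S$ a K3 surface show.

When $\dim X$ is fixed, (P) is not needed.

\begin{thm}\label{thm:fixed}
Fix $n$ and $\epsilon>0$. Let $(X,B)$ be a rationally connected CY pair of dimension $n$ whose source $(S,B_S)$ is $\epsilon$-lc. Then $(S,B_S)$ is crepant birational to a CY pair whose underlying variety belongs to a bounded family depending only on $n$ and $\epsilon$.
\end{thm}

We can take $\epsilon=1$ if $S$ is not uniruled. A uniform $\epsilon$ also exists if the coefficients of $B$ lie in a fixed DCC set \cite[Lemma 2.48]{Bir19}. For K3 surfaces of Picard number one we obtain the optimal bound.

\begin{thm}\label{thm:K3}
Let $S$ be a projective K3 surface with $\Pic S=\bZ H$ and $H^2=2g-2$. If $S$ is birational to the source of a rationally connected CY pair of any dimension, then $g\le 10$ or $g=12$. For each of these genera, the very general $S$ occurs.
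\end{thm}

When $(X,B)$ is klt, Theorem \ref{thm:fixed} is due to Birkar \cite[Theorem 1.6]{Bir23}. Its plt case, which contains Sano's problem, is close to \cite[Corollary 1.9]{JJZ}. We rely on both papers, and the additional work is to control lc centers of higher codimension. The closest earlier bound independent of the ambient dimension is that of Borisov--Li \cite{BL}. They treat complete intersections of base point free divisors in a class of Fano varieties, and they do not need (P).

Theorem \ref{thm:fixed} is proved in Section 3. In Section 4 we minimize a volume over all minimal lc centers. This reduces Theorem \ref{thm:main} to pairs of dimension $c+1$ and finite quotients of $S$ (Theorem \ref{thm:dichotomy}), and it is the main new idea of the paper. Section 5 treats K3 surfaces. We have not been able to remove (P) from Theorem \ref{thm:main} (Problem \ref{prob}).

The ground field is $\bC$.

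\section{Calabi--Yau pairs and their fibrations}

We use the terminology of \cite{KM, Kol13}, but $a(E,X,B)$ denotes the \emph{log} discrepancy. Boundaries are $\bQ$-divisors. A contraction is a surjective projective morphism of normal varieties with connected fibers. We freely use dlt modifications and two consequences of \cite{BCHM} for klt pairs: exceptional divisors of log discrepancy at most $1$ can be extracted on a $\bQ$-factorial model, and an MMP ends with a Mori fiber space if the log canonical class is not pseudo-effective.

\begin{defn}
A \emph{model} of a CY pair $(X,B)$ is a CY pair crepant birational to it. It is \emph{admissible} if each of its prime divisors is a divisor on $X$ or an lc place. A \emph{stratum} of a dlt pair is an lc center or the whole variety. By adjunction, a stratum of a dlt CY pair is again a dlt CY pair. A \emph{source} of $(X,B)$ is any model of a minimal stratum of a dlt model.

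A variety $Y$ is \emph{of $\epsilon$-CY type} if there is an $\epsilon$-lc CY pair $(Y,\Delta)$. A \emph{small model} of $Y$ is a normal projective variety isomorphic to $Y$ in codimension one.
\end{defn}

We call a dominant rational map \emph{RC} if its geometric generic fiber is integral and birational to a smooth projective rationally connected variety, possibly a point. Compositions of RC maps are RC \cite{GHS}. Log Fano klt pairs are rationally connected \cite{Zha}, so Mori fiber spaces are RC.

We quote the following results.

\begin{thm}\label{thm:basic}
Let $(X,B)$ be a CY pair and $f\colon X\to Z$ a contraction.
\begin{enumerate}
\item[(i)] \cite[Theorem 4.45]{Kol13} All sources of $(X,B)$ are klt and crepant birational to each other. If $(X,B)$ is dlt and a minimal stratum $S$ dominates $Z$, then the finite part of the Stein factorization of $S\to Z$ is Galois.
\item[(ii)] \textup{(Canonical bundle formula and \cite[Theorem 1.5]{BFMT})} There is a CY pair $(Z,B_Z)$ whose lc places are exactly the divisors over $Z$ dominated by lc places of $(X,B)$. In particular, its lc centers are the images of the vertical lc centers of $(X,B)$.
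\end{enumerate}
\end{thm}

\begin{thm}\label{thm:quoted}
Fix $n,v,r\in\bZ_{>0}$ and $\epsilon>0$. All varieties below have dimension at most $n$.
\begin{enumerate}
\item[(i)] \cite[Theorem 1.1]{Bir21}, \cite[Theorem 1.7]{Bir19} The $\epsilon$-lc Fano varieties are bounded. There is $N=N(n)$ such that $N(K_F+D)\sim0$ for every CY pair $(F,D)$ with $F$ klt Fano and $D$ reduced.
\item[(ii)] \cite[Theorem 1.6, Corollary 1.8]{Bir23} Rationally connected varieties of $\epsilon$-CY type have small models in a bounded family. There is $I=I(n)$ such that $I(K_F+\Delta)\sim 0$ for every rationally connected klt CY pair with coefficients in $\{1-1/m\mid m\in\bZ_{>0}\}$.
\item[(iii)] \cite[Theorem 1.9]{Bir23}, \cite[Theorem 1.5]{BFMT} Let $g\colon Y\to T$ be a contraction with general fiber $F$ and with $Y$ of $\epsilon$-CY type. Let $A$ be a $\bQ$-Cartier integral divisor with $0<\vol(A|_F)\le v$. Then $T$ is of $\delta$-CY type for some $\delta=\delta(n,v,\epsilon)>0$.
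\item[(iv)] \cite[Theorem 1.3]{Bir18}, \cite[Theorem 1.5]{JJZ} Let $g\colon Y\to T$ be a contraction with $Y$ of $\epsilon$-CY type and $T\subset\bP^r$ of degree at most $r$. Let $H$ be a general hyperplane section. If $g$ is birational, or if there is a $g$-ample $A$ as in \textup{(iii)}, then $(Y,g^*H)$ has a small model in a log bounded family.
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:uniruled}
(1) A klt CY pair $(S,B_S)$ is uniruled if and only if some divisor over it has log discrepancy less than $1$. Indeed, on a model containing such a divisor the canonical class is not pseudo-effective, and \cite{BDPP} applies. If there is no such divisor, then $B_S=0$ and $S$ is canonical.

(2) If $Y\rat R$ is RC with positive-dimensional fibers, then every non-uniruled prime divisor of $Y$ dominates $R$. Indeed, a vertical divisor dominates a divisor on some birational model of $R$, and the components of a degeneration of uniruled varieties are uniruled \cite[IV.1]{Kol96}.

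(3) Let $(Y,\Delta)$ be a plt CY pair whose MRC base $R$ has dimension at most $1$. Then $Y\to R$ is a morphism since $Y$ has rational singularities. By Theorem \ref{thm:basic}(ii), $R$ is a point or an elliptic curve.
\end{rem}

The next lemma is a standard use of very exceptional divisors (cf. \cite[Section 3]{Bir12}).

\begin{lem}\label{lem:contract}
Let $h\colon \tX\to Z$ be a contraction of projective varieties with $\tX$ smooth. Let $\Delta$ be a $\bQ$-divisor with coefficients at most $1$ such that $K_{\tX}+\Delta\sim_{\bQ,Z}0$. Let $G$ be a reduced divisor such that $G\cup\Supp\Delta$ is snc and
\begin{enumerate}
\item[(a)] $G$ contains all components of $\Delta$ with negative coefficient and none with coefficient $1$;
\item[(b)] on a general fiber of $h$, $G$ is exceptional for a birational morphism;
\item[(c)] every prime divisor of $Z$ is the image of a prime divisor not in $G$.
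\end{enumerate}
Then there is a birational contraction $\tX\rat X'$ over $Z$ which contracts exactly $G$, such that the push-forward $(X',\Delta')$ is $\bQ$-factorial and dlt.
\end{lem}

\begin{proof}
Choose $F\ge0$ with support $G$ such that $\Delta+F$ is a boundary. Run the MMP of $K_{\tX}+\Delta+F\sim_{\bQ,Z}F$ over $Z$ with scaling of an ample divisor. Only components of $G$ are contracted. After finitely many steps, the push-forward $F'$ is a limit of movable divisors over $Z$.

By (b), on a general fiber $F$ equals the negative part of its Nakayama--Zariski decomposition, and this property is preserved by the MMP. Hence $F'$ is vertical. By (c) it is very exceptional over $Z$, so $F'=0$ by \cite[Lemma 3.3]{Bir12}.
\end{proof}

\begin{cor}\label{cor:lift}
Let $(X,B)\to Z$ be a contraction from a CY pair and let $(Z',B_{Z'})$ be an admissible model of $(Z,B_Z)$. Then $(X,B)$ has a $\bQ$-factorial admissible model $X'$ such that $X'\rat Z'$ is a morphism. If $(X,B)$ is klt, we can take $X'$ to be a small model of $X$.
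\end{cor}

\begin{proof}
Take a log resolution $\tX\to X$ which maps to $Z'$ and contains an lc place above each component of $\rd{B_{Z'}}$. Apply Lemma \ref{lem:contract} to the crepant pull-back of $B$, with $G$ the sum of the exceptional divisors which are not lc places.
\end{proof}

\section{Boundedness of sources in a fixed dimension}

As in \cite{San, BDS, Bir23}, we use Mori fiber spaces. Lc centers can now be vertical, so we first show how to lift them from the base. The next lemma is the usual construction of Koll\'ar components (cf. \cite{HX}).

\begin{lem}\label{lem:component}
Let $g\colon X\to Z$ be a contraction, possibly the identity, with $X$ $\bQ$-factorial klt and $-K_X$ $g$-ample. Let $(X,\Delta)$ be lc and let $V$ be the image of an lc center. Assume one of the following.
\begin{enumerate}
\item[(a)] $V=Z$ and $-(K_X+\Delta)$ is $g$-ample.
\item[(b)] $V\ne Z$ and $K_X+\Delta\sim_{\bQ,Z}0$.
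\end{enumerate}
Then $(X,\Delta)$ has an lc place $E$ with image $V$ such that $E\rat V$ is RC.
\end{lem}

\begin{proof}
We shrink $Z$ around the generic point of $V$ when needed. In case (b), let $H$ be the divisor of a general element of the ideal $I_V$. Put $\Delta_t=(1-t)\Delta+s(t)g^*H$, where $s(t)$ is the lc threshold. Then $s(t)\to0$ as $t\to0$. Compute on a fixed log resolution of $\Delta$ and $I_V\cO_X$. For small $t>0$, every lc place of $\Delta_t$ is an lc place of $\Delta$ with image $V$. Moreover $-(K_X+\Delta_t)\sim_{\bQ,Z}-tK_X$. So in both cases we may assume that $-(K_X+\Delta)$ is $g$-ample and all lc centers have image $V$.

Let $\mu\colon\tX\to X$ be a log resolution with crepant pull-back $\tilde\Delta$, and let $E_j$ be the components with coefficient $1$. Choose $F\ge0$, supported on the exceptional divisors and the $E_j$, such that $-\mu^*(K_X+\Delta)-F$ is ample over $Z$. After perturbing $F$, the maximum $\lambda$ of $\mult_{E_j}F/\mult_{E_j}\mu^*\Delta$ is attained by a single divisor $E$. For small $\eta>0$ put
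\[
\Theta=\tilde\Delta+\eta(F-\lambda\mu^*\Delta).
\]
Then $E$ has coefficient $1$ in $\Theta$, the other coefficients are smaller, $\mu_*\Theta\ge0$, and $-(K_{\tX}+\Theta)$ is ample over $Z$.

The divisor $M=-\rd{\Theta-E}$ is effective and $\mu$-exceptional. By Kawamata--Viehweg vanishing, the map
\[
\cO_Z=(g\mu)_*\cO_{\tX}(M)\to (g\mu)_*\cO_E(M)
\]
is surjective. Hence $E\to V$ has geometrically integral generic fiber.

Take a general $A\sim_{\bQ,Z}-(K_{\tX}+\Theta)$. Then $E$ is the only lc place of $(X,\mu_*(\Theta+A))$, and extracting it gives a plt pair. By adjunction, a general fiber of $E\to V$ on this model is a klt CY pair. Its boundary is big because of $A$. Thus it is of Fano type, hence rationally connected.
\end{proof}

\begin{prop}\label{prop:rclift}
Let $f\colon (X,B)\to Z$ be an RC contraction from a CY pair, with $Z$ $\bQ$-factorial klt. Let $V\subsetneq Z$ be the image of an lc center. Then $(X,B)$ has an lc place $E$ with image $V$ such that $E\rat V$ is RC.
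\end{prop}

\begin{proof}
We use induction on the relative dimension. If $f$ is birational, apply Lemma \ref{lem:component}(b) to the identity of $(Z,f_*B)$.

Otherwise, replace $X$ by a model with $\bQ$-factorial terminal singularities and run a $K_X$-MMP over $Z$. We get a Mori fiber space $X\to Z_1$ over $Z$, where $Z_1$ is $\bQ$-factorial klt and $Z_1\to Z$ is RC. By induction, $(Z_1,B_{Z_1})$ has an lc place which is RC over $V$. Its center $V_1\subsetneq Z_1$ is then RC over $V$. Lemma \ref{lem:component}(b) gives an lc place of $(X,B)$ which is RC over $V_1$, hence over $V$.
\end{proof}

We call a surjective morphism \emph{$v$-polarized} if its generic fiber has a very ample line bundle of degree at most $v$. This includes generically finite morphisms of degree at most $v$.

\begin{prop}\label{prop:tower}
There is $v=v(n)$ with the following property. Let $(X,B)$ be a CY pair of dimension at most $n$. Let $X\to T$ be an RC contraction of relative dimension $d$ such that all lc centers dominate $T$. Then there are a source $S$ and morphisms of normal projective varieties
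\[
S=T_l\to T_{l-1}\to\dots\to T_0=T,\qquad l\le d+1,
\]
each of which is an RC contraction or is $v$-polarized.
\end{prop}

\begin{proof}
We use induction on $d$. If $(X,B)$ is klt, take $S=X$. Otherwise $d>0$. Consider the factorizations $X'\to Z\to T$ into RC contractions, where $X'$ is a model of $(X,B)$ and $\dim Z>\dim T$. We allow $Z=X'$. Choose one with $\dim Z$ minimal, and replace $X$ by $X'$. If $(Z,B_Z)$ is klt, all lc centers of $(X,B)$ dominate $Z$, and we apply induction to $X\to Z$.

Assume that $(Z,B_Z)$ is not klt. Its lc centers dominate $T$. By Corollary \ref{cor:lift}, we may replace $Z$ by any admissible model over $T$.

\begin{claim}
We can choose $Z$ to be $\bQ$-factorial klt, with an lc center $V\subsetneq Z$ such that either $V\to T$ is RC, or $V$ is minimal and $V\to T$ is $v$-polarized.
\end{claim}

\begin{proof}[Proof of Claim]
Consider the $\bQ$-factorial klt admissible models $Z$ over $T$ which have $\rd{B_Z}\ne0$ and carry a Mori fiber space $Z\to T'$ over $T$. One is obtained from a dlt modification by a $(K_Z+B_Z-\rd{B_Z})$-MMP. By the minimality of $\dim Z$, the morphism $T'\to T$ is always birational. Let $\nu(Z)$ be the finite number of exceptional divisors $P$ over $Z$ which dominate $T$ and have $a(P,Z,0)<1$. Choose $Z$ with $\nu(Z)$ minimal.

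Suppose that such a $P$ is an lc place of $(Z,B_Z)$. Extract it by $Z_1\to Z$, and run a $K_{Z_1}$-MMP over $T$ to reach a Mori fiber space $Z_2$. Log discrepancies with respect to the zero boundary do not decrease from $Z$ to $Z_1$ to $Z_2$, and those of the contracted divisors become larger than $1$. Hence $\nu(Z_2)<\nu(Z)$. This forces $\rd{B_{Z_2}}=0$, so $P$ is contracted. On generic fibers over $T$, the map $Z\rat Z_2$ is then a birational contraction from a $\bQ$-factorial variety of Picard number one, hence an isomorphism. This contradicts $a(P,Z,0)<1<a(P,Z_2,0)$. So no such $P$ is an lc place.

Put $D=\rd{B_Z}$. If $-(K_Z+D)$ is ample over $T'$, Lemma \ref{lem:component}(a) gives an lc place which is RC over $T$, and we let $V$ be its center.

Otherwise $B_Z=D$ on a general fiber $F$, and $N(K_F+D|_F)\sim0$ by Theorem \ref{thm:quoted}(i). A horizontal divisor $P$ over $Z$ with $a(P,Z,0)<1/N$ would therefore be an lc place. Hence $F$ is a $\frac1N$-lc Fano variety. By Theorem \ref{thm:quoted}(i), there is $m=m(n)$ such that $-mK_F$ is very ample of bounded degree, and $(F,D|_F)$ is log bounded. Taking log resolutions in families, we see that the number and the degrees of its lc centers are bounded. So, for any minimal lc center $V$ of $(Z,B_Z)$, the divisor $-mK_Z$ is very ample of bounded degree on the generic fiber of $V\to T$.
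\end{proof}

Proposition \ref{prop:rclift} gives an lc place $E$ of $(X,B)$ which is RC over $V$. Realize it on a dlt modification of $X$. The CY pair $(E,B_E)$ has the same sources as $(X,B)$. In the first case of the Claim, apply induction to $E\to T$. In the second case, $V$ is normal and all lc centers of $(E,B_E)$ dominate $V$, both by the minimality of $V$. Apply induction to $E\to V$ and compose with $V\to T$.
\end{proof}

It remains to bound such towers.

\begin{defn}
A class of surjective morphisms $Y\to T$ of normal projective varieties is \emph{tame} if, for all $\epsilon>0$ and $r$, there are $\delta>0$ and $r'$ such that the following hold whenever $Y$ is of $\epsilon$-CY type.
\begin{enumerate}
\item[(T1)] $T$ is of $\delta$-CY type.
\item[(T2)] If $T'\subset\bP^r$ is a small model of $T$ of degree at most $r$, then $Y$ has a small model $Y'\subset\bP^{r'}$ such that $Y'$ and the graph of $Y'\rat T'$ have degree at most $r'$.
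\end{enumerate}
\end{defn}

The compositions of members of two tame classes form a tame class. The RC case below is a relative form of Theorem \ref{thm:quoted}(ii); see also \cite{HJ}.

\begin{prop}\label{prop:tame}
The $v$-polarized morphisms and the RC contractions $g\colon Y\to T$ with $\dim Y\le n$ form a tame class.
\end{prop}

\begin{proof}
If $T$ is a point, the polarized case is trivial and the RC case is Theorem \ref{thm:quoted}(ii). Assume $\dim T>0$, and let $(Y,\Delta)$ be an $\epsilon$-lc CY pair.

\emph{Step 1: $g$ is finite of degree $e\le v$.} Put $\Delta_T=\frac1e g_*(\Delta+R_g)$, where $R_g$ is the ramification divisor. Then $K_T+\Delta_T\sim_\bQ 0$. For a divisor $P$ over $T$, summing over the divisors $Q$ above it gives
\[
a(P,T,\Delta_T)=\frac1e\sum_Q[\bC(Q):\bC(P)]\,a(Q,Y,\Delta)\ge\frac{\epsilon}{v}.
\]
For (T2), let $Y'$ be the normalization of $T'$ in $\bC(Y)$. The pull-back $H'$ of the hyperplane class is ample and free. By Kawamata--Viehweg vanishing and Castelnuovo--Mumford regularity, $(n+2)H'$ is very ample.

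\emph{Step 2: $g$ is birational, or $g$ is a contraction and a small $\bQ$-factorialization of $Y$ has a divisor $A$ as in Theorem \ref{thm:quoted}(iii).} Condition (T1) is clear in the first case, and it is Theorem \ref{thm:quoted}(iii) in the second.

For (T2), we may assume $T=T'$ by Corollary \ref{cor:lift}. If $g$ is birational or $A$ is $g$-ample, then $(Y,g^*H)$ has a log bounded small model by Theorem \ref{thm:quoted}(iv). The map to $T'$ is given by rational functions whose divisors of zeros and poles have bounded degree, so its graph has bounded degree. In general, a small model of $Y$ maps birationally onto the ample model of $A$ over $T$ by \cite{BCHM}, and we compose the two cases.

By the Stein factorization, Steps 1 and 2 settle the $v$-polarized morphisms.

\emph{Step 3: $g$ is an RC contraction.} We use induction on the relative dimension $d$, the case $d=0$ being in Step 2. We may assume that $Y$ is $\bQ$-factorial.

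Suppose that $K_Y$ is not pseudo-effective over $T$. An MMP gives $Y\rat Y_1\to Y_2\to T$ with $Y_1\to Y_2$ a Mori fiber space. Extracting the contracted divisors again, we get a small model of $Y$ with a morphism to $Y_1$. Step 2 applies to this morphism. It also applies to $Y_1\to Y_2$ with $A=-K_{Y_1}$, by Theorem \ref{thm:quoted}(i). Induction applies to $Y_2\to T$.

Otherwise $K_F\sim_\bQ0$ for a general fiber $F$. By Remark \ref{rem:uniruled}(1) and Theorem \ref{thm:quoted}(ii), there is a horizontal divisor $P$ over $Y$ with $a(P,Y,0)\le1-1/I$. Extract it by $Y_1\to Y$. The previous case applies to $Y_1\to T$. It gives (T1) and a bounded small model $Y_1'$ whose graph over $T'$ has bounded degree. The degree of $P$ on $Y_1'$ is bounded, since $-K_{Y_1'}-P/I$ is $\bQ$-linearly equivalent to an effective divisor.

Take a resolution $\tilde Y$ of the graph, and let $\Sigma$ be the sum of $P$ and the divisors exceptional over $Y_1'$. We may assume that $(\tilde Y,\Sigma)$ is snc and lies in a bounded family, together with the morphism to $T'$ and a very ample divisor $\tilde A$. The birational contraction $\tilde Y\rat Y$ contracts exactly $\Sigma$. Let $A$ be the push-forward of $\tilde A$.

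The general fibers $(\tilde F,\Sigma|_{\tilde F},\tilde A|_{\tilde F})$ of $\tilde Y\to T'$ lie in finitely many log smooth families. Since $F$ is klt and $K_F\sim_\bQ0$, the divisor $K_{\tilde F}+\Sigma|_{\tilde F}$ is $\bQ$-linearly equivalent to an effective divisor with support $\Sigma|_{\tilde F}$. Hence
\[
\vol(A|_F)=\lim_{\lambda\to0^+}\lambda^{-d}\vol\bigl(K_{\tilde F}+(\Sigma+\lambda\tilde A)|_{\tilde F}\bigr).
\]
For rational $\lambda>0$, the volume on the right is constant in log smooth families \cite[Theorem 1.8]{HMX}. So $\vol(A|_F)$ takes finitely many values, and Step 2 gives (T2).
\end{proof}

The case of the following where $T$ is a point is Theorem \ref{thm:fixed}.

\begin{thm}\label{thm:relative}
Fix $n$, $r$ and $\epsilon>0$. Let $(X,B)$ be a CY pair of dimension at most $n$ with $\epsilon$-lc source. Let $X\to T$ be an RC contraction such that all lc centers dominate $T$ and $T\subset\bP^r$ has degree at most $r$. Then some source of $(X,B)$ has its underlying variety in a bounded family.
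\end{thm}

\begin{proof}
The morphisms $S\to T$ of Proposition \ref{prop:tower} form a tame class by Proposition \ref{prop:tame}. Apply (T2).
\end{proof}

\section{Bounds independent of the ambient dimension}

We need a variant of \cite[Theorem 49]{KX} (see also \cite[Section 4]{MM}) in which the ample divisor lives on a dlt model. The proof follows the same induction.

\begin{prop}\label{prop:KX}
Every CY pair $(X,B)$ has a $\bQ$-factorial dlt admissible model $(Y,B_Y)$ with a contraction $Y\to T$ such that all lc centers dominate $T$, and $\rd{B_Y}$ is the support of an effective $\bQ$-divisor $L$ which is ample over $T$.
\end{prop}

\begin{proof}
We use induction on $\dim X$, and we may assume that $(X,B)$ is $\bQ$-factorial dlt. If it is klt, take $T=X$ and $L=0$. Otherwise put $D=\rd B$ and run a $(K_X+B-D)$-MMP. We may then assume that there is a Mori fiber space $f\colon X\to Z$ with $D$ $f$-ample. The pair $(X,B-D)$ is klt, so $D$ contains all lc centers. Induction applied to $(Z,B_Z)$ gives $(Z',B_{Z'})\to T$ and a divisor $L_Z$. We construct a Mori fiber space over $Z'$.

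For each prime divisor $P\subset Z'$, select a divisor $P^\sharp$ over $X$ which dominates it. If $P\subset\rd{B_{Z'}}$, select an lc place. Otherwise $P$ is a divisor on $Z$, and we select a divisor on $X$; it is not a component of $D$. Choose $M$ on $Z$ with $D+f^*M$ ample, and a general effective $A\sim_\bQ D+f^*M$. Let $M'$ be the birational transform of $M$ on $Z'$.

Let $\mu\colon\tX\to X$ be a resolution which contains all $P^\sharp$ and has a morphism $h$ to $Z'$. Let $\tilde B$ be the crepant pull-back of $B$. Let $G$ be the sum of the horizontal $\mu$-exceptional divisors and the finitely many vertical divisors which were not selected. For $m\gg0$ and then $0<\eta\ll1$, put
\[
\Delta=\tilde B+\eta\bigl(\mu^*(A-D-f^*M)+h^*(M'-mL_Z)\bigr).
\]
We take $\tX$ high enough that $G\cup\Supp\Delta$ is snc. Horizontal lc places appear in $\mu^*D$ but not in $\mu^*A$, and vertical ones appear in $h^*L_Z$. So all coefficients of $\Delta$ are less than $1$. A divisor outside $G$ either has positive coefficient in $\tilde B$, or has the same coefficient in $\Delta$ as in $\eta\mu^*A$. Thus Lemma \ref{lem:contract} applies and gives $f'\colon X'\to Z'$. The push-forward $B'$ of $\tilde B$ is effective, so $(X',B')$ is an admissible model.

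The generic fibers of $f$ and $f'$ are isomorphic in codimension one. Every vertical prime divisor of $X'$ is some $P^\sharp$, which is a rational multiple of $f'^*P$. Hence every divisor on $X'$ is $\bQ$-linearly equivalent over $Z'$ to a multiple of the horizontal part $D'$ of $\rd{B'}$. So $D'$ is $f'$-ample and the two generic fibers are isomorphic.

For $k\gg0$, the divisor $L'=D'+kf'^*L_Z$ is ample over $T$. Its support is $\rd{B'}$ and contains all lc centers. Each lc center maps onto $Z'$ or onto an lc center of $Z'$, so it dominates $T$. Finally, take a $\bQ$-factorial dlt modification $\pi\colon Y\to X'$. As $X'$ is $\bQ$-factorial, there is an exceptional divisor $F\ge0$ with $-F$ $\pi$-ample. Put $L=\pi^*L'-\eta' F$ for small $\eta'>0$.
\end{proof}

The following lemma is the key step. To see the idea, consider $\bP(\cO\oplus N)$ with its two disjoint sections. If one section has ample normal bundle, then an ample divisor has smaller volume on the other.

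\begin{lem}\label{lem:wall}
Let $(W,B_W)$ be a plt CY pair of dimension $k+1\ge2$ whose MRC base has dimension $k$. Let $L$ be ample, and let $S$ be a non-uniruled $\bQ$-Cartier component of $\rd{B_W}$ with $S^2\cdot L^{k-1}>0$. Then $\rd{B_W}$ has a component $S'$ with $L^k\cdot S'<L^k\cdot S$.
\end{lem}

\begin{proof}
The different on $S$ is zero by Remark \ref{rem:uniruled}(1). Hence, near the points of $S$ outside a subset of codimension two in $S$, both $W$ and $S$ are smooth and $B_W=S$ \cite[Proposition 4.5]{Kol13}. Let $\Gamma\subset S$ be the intersection of $k-1$ general members of a large multiple of $L|_S$. It avoids this subset, and
\[
K_S\cdot\Gamma=0,\qquad e:=S\cdot\Gamma>0.
\]
Replace $W$ by a log resolution which is an isomorphism over the snc locus, $B_W$ by its crepant pull-back, and $L$ by its pull-back. Let $\rho\colon W\rat R$ be the MRC fibration, with $R$ smooth and projective. It is a smooth proper $\bP^1$-fibration over an open subset of $R$. The divisor $S$ dominates $R$ by Remark \ref{rem:uniruled}(2).

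\begin{claim}
Along $\Gamma$, the foliation defined by $\rho$ is regular and transversal to $S$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $\cM\subset\Omega^k_W$ be the saturation of $\rho^*\omega_R$. It is a line bundle, and it differs from $\rho^*K_R$ by an effective divisor not containing $S$. The divisor $K_R$ is pseudo-effective by \cite{GHS, BDPP}, and pull-backs of effective divisors on $R$ do not contain $S$. Hence $\cM|_S$ is pseudo-effective and $\cM\cdot\Gamma\ge0$.

The restriction $\cM|_S\to\omega_S$ is nonzero. Its divisor of zeros has degree at most $0$ on $\Gamma$, so it is disjoint from $\Gamma$. Thus a local generator of $\cM$ restricts to a volume form of $S$ at each point of $\Gamma$. Its kernel defines the foliation, which proves the claim.
\end{proof}

For general $x\in\Gamma$, let $C_x$ be the fiber of $\rho$ through $x$. Take the closure of $\bigcup_x\{x\}\times C_x$ in $\Gamma\times W$, and let $\Sigma$ be the minimal resolution of its normalization. It is ruled over $\Gamma$, with general fiber $C$, a section $\Gamma_0$ given by the diagonal, and a morphism $h\colon\Sigma\to W$. By the Claim, the local leaves through $\Gamma$ form a smooth analytic branch of the closure, hence a neighborhood of $\Gamma_0$ in $\Sigma$. On this neighborhood $h^*S=\Gamma_0$ and $h^{-1}(\Supp B_W)=\Gamma_0$. In particular $\Gamma_0^2=e>0$.

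Contracting the fiber components disjoint from $\Gamma_0$ gives a $\bP^1$-bundle. On it, a curve disjoint from $\Gamma_0$ has negative self-intersection by the Hodge index theorem. So it is the unique negative section, and its class is $\Gamma_0-eC$. Therefore $\Sigma$ has at most one horizontal curve $\Gamma_1$ disjoint from $\Gamma_0$. Such a curve is a section, and
\begin{equation}\label{eq:sections}
\Gamma_0\equiv\Gamma_1+eC+(\text{an effective divisor}).
\end{equation}

The general fiber $C_x$ is transversal to $\Supp B_W$, and $B_W\cdot C_x=2$. Its intersection points other than $x$ trace out horizontal curves disjoint from $\Gamma_0$. Hence $\Gamma_1$ exists, and there is exactly one such point. It lies on a component $S'$ of coefficient $1$, which is not exceptional since the original pair is plt. Exchanging the two points of a general fiber defines a birational map $\phi\colon S\rat S'$.

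Let $L_0$ and $L_1$ be the pull-backs of $L|_S$ and $L|_{S'}$ to a resolution of $\phi$. Since $L$ is nef and $L\cdot C_x>0$, equation \eqref{eq:sections} gives $L\cdot h_*\Gamma_1<L\cdot\Gamma$. This says that $L_1\cdot L_0^{k-1}<L_0^k$. By the Khovanskii--Teissier inequality,
\[
(L_1^k)^{1/k}(L_0^k)^{(k-1)/k}\le L_1\cdot L_0^{k-1}<L_0^k .
\]
Hence $L_1^k<L_0^k$.
\end{proof}

\begin{thm}\label{thm:dichotomy}
Let $(X,B)$ be a CY pair whose source is not uniruled and has dimension $c$. Then at least one of the following holds.
\begin{enumerate}
\item[(i)] Some dlt model of $(X,B)$ has a stratum $W$ of dimension $c+1$ whose MRC base has dimension less than $c$.
\item[(ii)] There are a source $S$ and a finite group $G\subset\Aut S$ such that $X$ has a dominant rational map to $S/G$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $(Y,B_Y)\to T$ and $L$ from Proposition \ref{prop:KX}, and put $k=c-\dim T$. If $k=0$, the Stein factorization of a minimal stratum over $T$ is a source. It is Galois over $T$ by Theorem \ref{thm:basic}(i), so (ii) holds.

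Suppose that $k\ge1$ and that (i) fails. Restrict to a very general fiber $Y_t$. Its minimal strata have dimension $k$ and are not uniruled. Its strata of dimension $k+1$ are plt and uniruled. Their MRC fibers are curves, because this holds for the strata of $Y$ of dimension $c+1$. The components $E_i$ of the reduced boundary of $Y_t$ are $\bQ$-Cartier, and $L|_{Y_t}=\sum a_iE_i$ with all $a_i>0$.

Choose a minimal stratum $S$ of $Y_t$ for which $L^k\cdot S$ is smallest. Say it is a component of $E_1\cap\dots\cap E_s$, where $s$ is its codimension. Being minimal, it meets no other $E_i$. So
\[
0<L^k\cdot S=\sum_{i=1}^s a_i\,E_i\cdot L^{k-1}\cdot S,
\]
and $E_i\cdot L^{k-1}\cdot S>0$ for some $i\le s$. Let $W$ be the component of $\bigcap_{j\le s,\,j\ne i}E_j$ containing $S$, with $W=Y_t$ if $s=1$. Near $S$ we have $E_i|_W=S$, so Lemma \ref{lem:wall} applies to $W$. It gives a minimal stratum of smaller volume, which is a contradiction.
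\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Remark \ref{rem:uniruled}(1), the source is $1$-lc with zero boundary. We apply Theorem \ref{thm:dichotomy}.

In case (i), the pair $(W,B_W)$ is plt and the components of $\rd{B_W}$ are birational to $S$. They dominate the MRC base $R$ of $W$ by Remark \ref{rem:uniruled}(2), so $\dim R\le1$ by (P). By Remark \ref{rem:uniruled}(3), $W\to R$ is an RC contraction onto a point or a plane cubic. Theorem \ref{thm:relative} with $n=c+1$ and $\epsilon=1$ bounds $S$.

In case (ii), the quotient $S/G$ is uniruled by the assumption on $X$. Give each quotient of $S$ its branch divisor with standard coefficients, which makes it a klt CY pair. By Remark \ref{rem:uniruled}(1), some divisor $P$ over $S/G$ has log discrepancy less than $1$. Let $Q$ be a divisor over $S$ above $P$. Its inertia group $G_0\subset G$ is cyclic, say of order $e$. Put $Z=S/G_0$. The divisor over $Z$ below $Q$ has log discrepancy $a(Q,S,0)/e$, which equals that of $P$. Hence $Z$ is uniruled. By (P), there is an RC contraction $Z\to R$ onto a point or an elliptic curve.

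\begin{claim}
The order $e$ is bounded in terms of $c$.
\end{claim}

\begin{proof}[Proof of Claim]
First, $S\to R$ has connected fibers. Indeed, if $R$ is a curve, the Stein factorization $R'$ is an elliptic curve with $R'/G_0=R$. So $G_0$ acts on $R'$ by translations. Since $G_0$ fixes the center of $Q$ pointwise, this action is trivial.

Thus a general fiber $F$ of $Z\to R$ has an irreducible cyclic cover of degree $e$. With the branch divisor $\Delta_F$, it is a rationally connected klt CY pair. By Theorem \ref{thm:quoted}(ii), $I(K_F+\Delta_F)\sim0$ with $I=I(c)$. Hence the ramification indices divide $I$, and $F$ has a small model in a bounded family.

The group $H_1(F_{\rm reg},\bZ)$ is the same for all small models, so there are finitely many possibilities for it. It is finite: the exceptional divisors of a resolution $\tilde F$ are linearly independent in cohomology, so $H^1(F_{\rm reg},\bQ)=H^1(\tilde F,\bQ)=0$. The quotient of our cover by the $I$-torsion subgroup of $G_0$ is \'etale over $F_{\rm reg}$. Therefore $e\le I\cdot|H_1(F_{\rm reg},\bZ)|$.
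\end{proof}

By the Claim and Proposition \ref{prop:tame}, the compositions $S\to Z\to R$ form a tame class. So $S$ has a small model in a bounded family.
\end{proof}

\begin{rem}\label{rem:P}
The second part of (P) is empty for $c\le2$. A uniruled source of dimension $2$ is rational or birationally ruled over an elliptic curve, by Remark \ref{rem:uniruled}(3). Hence the $2$-dimensional sources of all rationally connected CY pairs are birationally bounded.

Condition (P) also holds if $S$ is birational to a projective manifold with $K\equiv0$ and stable tangent bundle. Indeed, a dominant map to a smooth non-uniruled $R$ with $0<\dim R<c$ would give a subsheaf of $\Omega^1$ of rank $\dim R$ and nonnegative slope, as $K_R$ is pseudo-effective. This covers manifolds with holonomy $\mathrm{SU}(c)$ or $\mathrm{Sp}(c/2)$.
\end{rem}

The following is left open. The first unknown case is that of $3$-folds which dominate a non-uniruled surface.

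\begin{prob}\label{prob}
Fix $c$. Are the non-uniruled $c$-dimensional sources of rationally connected CY pairs of all dimensions birationally bounded?
\end{prob}

\section{K3 surfaces of Picard number one}

We combine Theorem \ref{thm:dichotomy} with a theorem of Totaro \cite[Theorem 3.3]{Tot}, which rests on work of Ciliberto--Dedieu--Sernesi, Arbarello--Bruno--Sernesi and Feyzbakhsh. If $S$ is a K3 surface of Picard number one with $g=11$ or $g\ge13$, then
\begin{equation}\label{eq:bott}
H^1(S,\Omega^1_S\otimes N)=0\quad\text{for every ample line bundle } N.
\end{equation}
The link between this vanishing and Fano $3$-folds is explained in \cite{Bea, Tot}.

\begin{proof}[Proof of Theorem \ref{thm:K3}]
For $2\le g\le10$ and $g=12$, a general K3 surface of genus $g$ is an anticanonical divisor of a smooth Fano $3$-fold \cite{Bea}. This proves the last statement.

Suppose that $S$ occurs and that $g=11$ or $g\ge13$. Then $\Aut S$ is trivial \cite[Chapter 15, Corollary 2.12]{Huy}, and birational self-maps of $S$ are automorphisms. So case (ii) of Theorem \ref{thm:dichotomy} is impossible. We obtain a $3$-fold plt CY pair $(W,B_W)$ as in case (i). It is rationally connected, because $S$ dominates no curve of positive genus. The divisor $\rd{B_W}$ is irreducible, since otherwise $W$ would be birational to $S\times\bP^1$ \cite[Proposition 4.37]{Kol13}.

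Take a small $\bQ$-factorialization and run a $(K_W+B_W-\rd{B_W})$-MMP. We may then assume that there is a Mori fiber space $W\to Z$ with $\rd{B_W}$ relatively ample. The pair is still plt, so $\rd{B_W}$ is a canonical surface with zero different whose minimal resolution is $S$. As $S$ contains no $(-2)$-curve, $\rd{B_W}=S$.

The base $Z$ is not a curve, since $S$ has Picard number one. If $Z$ were a surface, it would be rational and $S\to Z$ would have degree $2$, giving an involution of $S$. Hence $Z$ is a point and $S$ is ample.

Since the different is zero, $S$ is Cartier outside finitely many points. Take the local index one cover of the divisor $S$ at such a point $x$. The pulled-back pair is plt, so the preimage of $S$ is normal. It is therefore a connected \'etale cover of the punctured germ of the smooth surface $S$ at $x$, and the index is $1$. Thus $S$ is Cartier and $W$ is smooth along $S$.

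Put $N=\cO_S(S)$, and let $\cE$ be the sheaf of reflexive $2$-forms on $W$. We have an exact sequence
\[
0\to\Omega^1_S\otimes N^{-1}\to\cE|_S\to\cO_S\to0 .
\]
By \eqref{eq:bott}, Serre duality and Kodaira vanishing, $H^0(\cE|_S)\ne0$ and $H^1(\cE|_S\otimes N^{-j})=0$ for $j\ge1$. Hence
\[
H^1(W,\cE(-(j+1)S))\to H^1(W,\cE(-jS))
\]
is surjective for $j\ge1$. These groups vanish for $j\gg0$, since $\cE$ is reflexive and $S$ is ample. So $H^1(W,\cE(-S))=0$, and therefore $H^0(W,\cE)\ne0$. But a rationally connected klt variety has no nonzero reflexive $2$-form \cite[Theorem 5.1]{GKKP}. This is a contradiction.
\end{proof}

\end{document}
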